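\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\vo}{\mathfrak{o}}
\newcommand{\vp}{\mathfrak{p}}
\newcommand{\vO}{\mathcal{O}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bn}{\mathbf{n}}
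\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{A Short Proof of the Bias Formula for Hilbert Newforms of Cubic Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Luo--Pi--Wu formula for the sum of the root numbers of Hilbert newforms of cubic level. It covers every totally real field and treats all even weights alike, weight $2$ included. We integrate the kernel of one explicit, compactly supported test function over the diagonal. No Eisenstein series, limiting process, Paley--Wiener theorem or construction of supercuspidal representations is needed. We also correct the printed formula, which omits terms for some fields of even class number.
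\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Bias Problem and Earlier Methods}

Iwaniec, Luo and Sarnak \cite{ILS00} counted asymptotically the newforms of square-free level with a given root number. Martin \cite{Ma18} made the count exact and found an excess of the sign $+1$, measured by a class number. Pi and Qi \cite{PQ21} did the same for cubes of square-free levels in weight greater than $2$. Luo, Pi and Wu \cite[Theorem 1.2]{LPW} then treated cubic level over any totally real field, in all even weights. Their theorem is the subject of this paper.

Over $\Q$ two other proofs are now available. Martin \cite{Ma23} treats every level, starting from the Skoruppa--Zagier formula for traces of Atkin--Lehner operators \cite{SZ88}. Knightly \cite{Kn23} inserts matrix coefficients in the simple trace formula, which requires weight greater than $2$. Over totally real fields there is a general, but complicated, trace formula of Saito. It is discussed in \cite{KSW26}, where an application to root numbers is announced as future work. We use none of these explicit formulas.

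Most of the work in \cite{LPW} goes into two points, and each has an elementary treatment.
\begin{itemize}
\item \emph{Isolating the weight.} The matrix coefficient of weight $2$ is not integrable. In \cite{LPW} it is damped and inserted in the Jacquet--Zagier trace formula. Removing the damping takes Weyl's law, a bound towards the Ramanujan conjecture, and the continuation of a Dirichlet series by a second trace formula. We use instead a compactly supported function that is a \emph{derivative along the level sets of the trace}. Its spectral traces and its orbital integrals all follow from one application of the fundamental theorem of calculus, equation \eqref{FTC}.
\item \emph{Detecting the level and the sign.} In \cite{LPW} this rests on the classification of simple supercuspidal representations and on their matrix coefficients, formal degrees and Whittaker functions. We observe that the resulting test function is an average of conjugates of one Atkin--Lehner operator, minus another. All its properties then follow from newform theory and products of $2\times2$ matrices.
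\end{itemize}
The results we import are the four standard facts stated in \S\ref{Facts}.

\begin{remark}
Several ideas below are borrowed. Proposition \ref{STF} is the simple trace formula of Deligne and Kazhdan; see \cite{FK88}. Isolating newforms by a difference of Atkin--Lehner traces is the method of \cite{SZ88,Ma23}, and Martin expected it to extend to Hilbert modular forms. The lattice count in Lemma \ref{OrbUnr} is classical; see \cite{La80,Kn23}. For orbital integrals as integrals along the fibres of the trace, see \cite{FLN10}.

Our archimedean function is, up to sign, a pseudo-coefficient; for these see \cite{DL71,CD90,Lab91,Pa12}. Luo, Pi and Wu themselves say that pseudo-coefficients would give a simpler proof \cite[Remark 1.1]{LPW}, without carrying it out. In its usual form that route quotes an existence theorem for pseudo-coefficients and a theorem on their orbital integrals, and it still uses supercuspidal matrix coefficients. The present proof needs none of the three. We have not seen the closed formula \eqref{TFArch} elsewhere.
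\end{remark}

\subsection{A Special Value of Zagier's $L$-Function}

Let $\F$ be a totally real field of degree $d$, with ring of integers $\vo$ and discriminant $D_\F$. Let $\fJ$ be a non-zero ideal, let $t\in\fJ^{-1}$ and $m\in\fJ^{-2}$, and assume that $\delta=t^2-4m$ is not a square. A root $\gamma$ of $X^2-tX+m$ generates the field $\E=\F(\sqrt\delta)$, with relative discriminant $D_{\E/\F}$ and quadratic character $\eta$. Thus $\eta(\vp)=1,-1,0$ as $\vp$ is split, inert or ramified. If $z$ generates $\fJ\vo_\vp$, then $\vo_\vp[z\gamma]$ is an order of discriminant $z^2\delta$ in $\E_\vp=\E\otimes\F_\vp$. Hence
\begin{equation}\label{Cond}
\delta\fJ^2=D_{\E/\F}\,\ff^2,
\end{equation}
where $\ff$ is the integral ideal whose $\vp$-part is the conductor of that order. With $q=\Nr(\vp)$, put
\begin{equation}\label{Ldef}
\cL(\delta;\fJ):=\Nr(\fJ)\,L(1,\eta)\prod_{\vp^e\parallel\ff}\Bigl(1+(1-\eta(\vp))\sum_{j=1}^e q^{-j}\Bigr).
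\end{equation}
Here $L(s,\eta)$ has no archimedean factors. If $\ff$ is prime to $\fN$, as it will be below, then $\cL(\delta;\fJ)=\Nr(\fJ)^2L^{(\fN)}(1,\delta;\fJ)$ in the notation of \cite[\S1.2]{LPW}, the product there being taken over all $\vp\nmid\fN$.

\subsection{Main Results}

Let $\fN\neq\vo$ be a square-free ideal and let $\vec k=(k_v)_{v\mid\infty}\in\Z_{\geq1}^d$. As in \cite[\S3.1]{LPW}, we identify the newforms of weight $2\vec k$ and level $\fN^3$ with the set $\mathcal A(\vec k,\fN^3)$ of cuspidal representations $\pi$ of $\PGL_2$ over $\F$ of conductor $\fN^3$ such that $\pi_v$ is the discrete series $D_{2k_v}$ for each $v\mid\infty$. The bias is
\[
B(\vec k,\fN^3):=\sum_{\pi\in\mathcal A(\vec k,\fN^3)}\varepsilon(\tfrac12,\pi).
\]
Let $U_2$ represent the totally positive units modulo $(\vo^\times)^2$. Let $\cJ$ be a set of integral ideals representing those classes $[\fJ]\in\Cl(\F)$ for which $\fJ^{-2}\fN$ has a totally positive generator. Fix such a generator $N_\fJ$ for each $\fJ\in\cJ$.

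\begin{theorem}\label{Main}
(1) The bias $B(\vec k,\fN^3)$ vanishes unless $\fN$ is a square in the narrow class group of $\F$.

\noindent(2) If $\fN$ is such a square, then, writing $m=uN_\fJ$, $t=nm$ and $\delta=t^2-4m$, we have
\[
B(\vec k,\fN^3)=2D_\F^{\frac12}\sum_{\fJ\in\cJ}\sum_{u\in U_2}\sum_n 2^{-\one_{n=0}}
\Biggl(\prod_{v\mid\infty}\frac{(4m_v)^{k_v}}{2\pi}\Re\frac{1}{\bigl(\sqrt{-\delta_v}+it_v\bigr)^{2k_v-1}}\Biggr)\cL(\delta;\fJ)\,A(n,\fN).
\]
Here $n$ runs over the finitely many elements of $\fJ/\{\pm1\}$ for which $-\delta$ is totally positive, and
\[
A(n,\fN):=\prod_{\vp\mid\fN}\bigl(\Nr(\vp)\,\one_{n\in\vp\fJ}-1\bigr).
\]
In every term, $\F(\sqrt\delta)$ is ramified at all $\vp\mid\fN$, and $\ff$ is prime to $\fN$.
\end{theorem}

\begin{remark}\label{Corrections}
Theorem \ref{Main} covers the same fields, weights and levels as \cite[Theorem 1.2]{LPW}; the hypothesis $\fN\ne\vo$ is tacit there. However, the statement printed in the arXiv version of \cite{LPW} is not correct as it stands, and ours differs from it in four places.
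\begin{itemize}
\item[(a)] It uses a single $\fJ$ in place of the sum over $\cJ$. The two agree when $|\cJ|=1$, for instance when $\F$ has odd class number.
\item[(b)] It has $\Nr(\fJ)^{-1}$ where \eqref{Ldef} has $\Nr(\fJ)$.
\item[(c)] It omits the unit $u$ from the factor $(4m_v)^{k_v}$. This is harmless in parallel weight.
\item[(d)] It requires $\F(\sqrt{-\delta})$ to be ramified at each $\vp\mid\fN$. The field used in its proof is $\F(\sqrt\delta)$, for which the condition is automatic.
\end{itemize}
Section \ref{Examples} shows that each change is forced. All the examples of \cite{LPW} have $\cJ=\{\vo\}$ and $U_2=\{1\}$, and there Theorem \ref{Main} is exactly the formula they evaluate.
\end{remark}

\begin{corollary}\label{Large}
If $\fN$ is a square in the narrow class group and $\Nr(\fN)\geq4^d$, then
\[
B(\vec k,\fN^3)=\frac{\sqrt{D_\F\Nr(\fN)}}{\pi^d}\prod_{\vp\mid\fN}(\Nr(\vp)-1)\sum_{\fJ\in\cJ}\sum_{u\in U_2}\frac{\cL(-4uN_\fJ;\fJ)}{\Nr(\fJ)}.
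\]
In particular the bias is positive and independent of the weight.
\end{corollary}

Indeed, a term with $n\neq0$ would give a totally positive element $n^2m\in\fN$ of norm less than $4^d$.

\subsection{Notation and Convention}

Let $\A$ be the adele ring of $\F$. Put $G=\PGL_2$, $G_v=G(\F_v)$ and $[G]=G(\F)\backslash G(\A)$, and let $\mathbf B$ be the upper triangular subgroup. Functions on $G$ are regarded as functions on $\GL_2$ invariant under scalars. At a prime $\vp$ we write $q=\Nr(\vp)$, fix a uniformizer $\varpi$, and set
\[
\bn(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
\ba(s)=\begin{pmatrix}s&0\\0&1\end{pmatrix},\qquad
w_j=\begin{pmatrix}0&1\\\varpi^j&0\end{pmatrix}.
\]
Let $K_j\subset G_\vp$ be the image of the group of matrices in $\GL_2(\vo_\vp)$ with lower left entry in $\vp^j$. We take $\Vol(K_0)=1$, so that $\Vol(K_j)^{-1}=(q+1)q^{j-1}$ for $j\geq1$. The element $w_1$ normalizes $K_1$, so $H=K_1\sqcup w_1K_1$ is a subgroup of $G_\vp$. The Iwasawa and Bruhat decompositions give $G_\vp=\mathbf B(\F_\vp)H$. The measure at the real places is fixed in \eqref{Haar}.

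\section{A Simple Trace Formula}

\subsection{Standard Facts}\label{Facts}

\begin{itemize}
\item[(F1)] The cuspidal subspace $L^2_0\subset L^2([G])$ is the direct sum of the cuspidal representations, each occurring once, and their local components are infinite-dimensional \cite[\S\S9--11]{JL70}. For $f\in C_c^\infty(G(\A))$, the convolution operator $R(f)$ is of trace class on $L_0^2$ \cite[\S2]{GJ79}. The trace of a trace class operator with continuous kernel is the integral of the kernel over the diagonal \cite{Br91}.

\item[(F2)] An infinite-dimensional irreducible unitary representation of $\PGL_2(\R)$ either has the character of a representation induced from a quasi-character of $\mathbf B(\R)$, or is $D_{2l}$ for some $l\geq1$. The characters of $D_{2l}$ and $\mathrm{Sym}^{2l-2}\otimes\det^{1-l}$ add up to an induced character. Up to a constant, an induced character has the form
\[
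h\longmapsto\int_{\mathrm O(2)}\int_{\R^\times}\int_\R h\bigl(\kappa^{-1}\ba(\alpha)\bn(s)\kappa\bigr)\,\mu(\alpha)\,ds\,d^\times\alpha\,d\kappa
\]
for a quasi-character $\mu$. The root number of $D_{2l}$ is $(-1)^l$. See \cite[\S\S5, 7]{JL70}.

\item[(F3)] Let $\pi$ be an infinite-dimensional irreducible admissible representation of $G_\vp$ with conductor $\vp^c$ and new vector $\xi_0$. The vectors $\xi_i=\pi(\ba(\varpi^{-i}))\xi_0$ with $0\leq i\leq j-c$ form a basis of $\pi^{K_j}$, which is zero for $j<c$ \cite{Ca73}. Moreover $\pi(w_c)\xi_0=\varepsilon(\frac12,\pi)\xi_0$ \cite[Theorem 3.2.2]{Sc02}.

\item[(F4)] For a number field $\mathbf M$, give the local unit groups mass $1$, and use the measures $dr/|r|$ on $\R^\times$ and $2\,dr\,d\theta/r$ on $\C^\times$. The class number formula \cite{Ta67} says that for $h\in C_c(\R_{>0})$,
\[
\int_{\mathbf M^\times\backslash\A_{\mathbf M}^\times}h(|a|)\,d^\times a=V_{\mathbf M}\int_0^\infty h(r)\frac{dr}r,
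\qquad V_{\mathbf M}=|D_{\mathbf M}|^{\frac12}\Res_{s=1}\zeta_{\mathbf M}(s).
\]
\end{itemize}
Since central characters are trivial, local root numbers do not depend on the additive character.

\subsection{Cuspidal Test Functions}

\begin{proposition}\label{STF}
Let $f=\otimes_vf_v\in C_c^\infty(G(\A))$. Assume that at some prime $\vp$,
\begin{equation}\label{Cusp}
\int_{\F_\vp}f_\vp(g\,\bn(s)\,h)\,ds=0\qquad\text{for all }g,h\in G_\vp.
\end{equation}
Then
\begin{equation}\label{TF}
\sum_{\pi\ \mathrm{cuspidal}}\Tr\pi(f)=\int_{[G]}\sum_{\gamma\in G(\F)}f(g^{-1}\gamma g)\,dg.
\end{equation}
\end{proposition}

\begin{proof}
For $\varphi\in L^2([G])$, the constant term of $R(f)\varphi$ unfolds to
\[
\int_{\F\backslash\A}R(f)\varphi(\bn(s)g)\,ds=\int_{\bn(\F)\backslash G(\A)}\varphi(h)\int_\A f(g^{-1}\bn(s)h)\,ds\,dh=0.
\]
So $R(f)$ has image in $L_0^2$. So does its adjoint, since $g\mapsto\overline{f(g^{-1})}$ also satisfies \eqref{Cusp}. Hence $R(f)$ vanishes on the orthogonal complement of $L_0^2$. By (F1) it is of trace class on $L^2([G])$, and its trace is the left side of \eqref{TF}. Its kernel is the continuous function $\sum_\gamma f(g^{-1}\gamma h)$, which gives the right side.
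\end{proof}

\section{Computation of the Spectral Side}

\subsection{Choice of Test Functions}

\emph{At a real place $v$}, write $k=k_v$. For $g=\smat{g_1}{g_2}{g_3}{g_4}$ use the linear coordinates
\[
x=\frac{g_1+g_4}2,\qquad y=\frac{g_2-g_3}2,\qquad \omega=\frac{g_1-g_4}2+i\,\frac{g_2+g_3}2,
\]
in which $\det g=x^2+y^2-|\omega|^2$. Lebesgue measure divided by $d(\det)$ is a Haar measure on $\SL_2(\R)$. In these coordinates it is $\frac12\,dx\,dy\,d(\arg\omega)$, with $x^2+y^2\geq1$.

Let $h(x,y)$ be even in each variable. We view it as a function on the identity component $\SL_2(\R)/\{\pm1\}$ of $G_v$ and extend it by zero. It is invariant under conjugation by $\mathrm O(2)$, which preserves $x$ and $|y|$. We normalize the Haar measure of $G_v$ so that
\begin{equation}\label{Haar}
\int_{G_v}h\,dg=\frac1\pi\iint_{x^2+y^2\geq1}h\,dx\,dy=\frac2\pi\int_\R\int_{y_0(x)}^\infty h\,dy\,dx,
\qquad y_0(x):=\sqrt{\max(1-x^2,0)}.
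\end{equation}
Let $\chi_k$ be the even polynomial with $\chi_k(\cos\theta)=\sin((2k-1)\theta)/\sin\theta$. Then $\chi_k(x)$ is the character of $\mathrm{Sym}^{2k-2}$ on $\SL_2(\R)$. Choose any $\rho\in C_c^\infty(\R)$ with $\rho(1)=1$, and define $f_v\in C_c^\infty(G_v)$ by
\begin{equation}\label{TFArch}
f_v(x,y):=(-1)^k\chi_k(x)\,\frac{\partial}{\partial y}\bigl(y\,\rho(x^2+y^2)\bigr).
\end{equation}
For each $x$, either $y_0(x)=0$ or $x^2+y_0(x)^2=1$. Therefore
\begin{equation}\label{FTC}
\int_{y_0(x)}^\infty f_v(x,y)\,dy=(-1)^{k-1}\chi_k(x)\,y_0(x).
\end{equation}
The matrix $\smat\alpha s0{1/\alpha}$ has $|x|\geq1$ and $y=s/2$, so a special case of \eqref{FTC} is
\begin{equation}\label{ConstTerm}
\int_\R f_v\begin{pmatrix}\alpha&s\\0&\alpha^{-1}\end{pmatrix}ds=0\qquad(\alpha\in\R^\times).
\end{equation}

\emph{At a prime $\vp\nmid\fN$}, let $f_\vp=\one_{K_0}$.

\emph{At a prime $\vp\mid\fN$}, define for $r\geq0$
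\[
\Omega_r:=\left\{\begin{pmatrix}\varpi x_1&x_2\\\varpi x_3&\varpi x_4\end{pmatrix}\ \middle|\ x_1,x_4\in\vo_\vp,\ \ x_2,x_3\in\vo_\vp^\times,\ \ x_1+x_4\in\vp^r\right\},
\]
and put
\begin{equation}\label{TFNArch}
\phi_r:=(q+1)\,q^r\,\one_{\F_\vp^\times\Omega_r},\qquad f_\vp:=\phi_1-\phi_0.
\end{equation}
The image of $\Omega_0$ in $G_\vp$ is $w_1K_1$, and $\Omega_r$ is cut out of $\Omega_0$ by a condition on the trace. So each $\phi_r$ is invariant under conjugation by $H$. The function $f_\vp$ is the one obtained in \cite[Appendix A]{LPW} from supercuspidal matrix coefficients.

\subsection{Archimedean Places}

\begin{lemma}\label{SpecArch}
Let $\pi$ be an infinite-dimensional irreducible unitary representation of $G_v$. Then $\Tr\pi(f_v)$ equals $(-1)^k=\varepsilon(\frac12,\pi)$ if $\pi\simeq D_{2k}$, and is zero otherwise.
\end{lemma}

\begin{proof}
By (F2) and \eqref{ConstTerm}, every induced character vanishes on $f_v$. This leaves the discrete series, for which (F2), \eqref{Haar} and \eqref{FTC} give
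\[
\Tr D_{2l}(f_v)=-\int_{G_v}f_v\,\chi_l(x)\,dg=(-1)^k\,\frac2\pi\int_{-1}^1\chi_k(x)\chi_l(x)\sqrt{1-x^2}\,dx=(-1)^k\one_{l=k}.\qedhere
\]
\end{proof}

\subsection{Non-Archimedean Places}

\begin{lemma}\label{SpecNArch}
Let $\vp\mid\fN$, and let $\pi$ and $c$ be as in (F3).
\begin{itemize}
\item[(1)] $\Tr\pi(\phi_r)$ equals $\varepsilon(\frac12,\pi)$ if $c$ is odd and $c\leq2r+1$, and is zero otherwise. In particular $\Tr\pi(f_\vp)=\varepsilon(\frac12,\pi)\one_{c=3}$.
\item[(2)] Each $\phi_r-\phi_0$, and in particular $f_\vp$, satisfies \eqref{Cusp}.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Put $j=2r+1$. Let $\Omega_r'\subset\Omega_r$ be the subset where $x_1,x_4\in\vp^r$. Its image in $G_\vp$ is $\ba(\varpi^r)\,w_jK_j\,\ba(\varpi^{-r})$. For $s\in\vo_\vp$, conjugation by $\bn(s)$ preserves $\Omega_r$ and replaces $(x_1,x_4)$ by $(x_1+sx_3,x_4-sx_3)$. Since $x_3$ is a unit, exactly one class $s\bmod\vp^r$ moves a given element of $\Omega_r$ into $\Omega_r'$. So $\Omega_r$ is a disjoint union of $q^r$ conjugates of $\Omega_r'$. In other words, $\phi_r$ is the average of $q^r$ conjugates of $\Vol(K_j)^{-1}\one_{w_jK_j}$. Hence $\Tr\pi(\phi_r)$ is the trace of $\pi(w_j)$ on $\pi^{K_j}$.

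In $G_\vp$ we have $w_j\ba(\varpi^{-i})=\ba(\varpi^{-(j-c-i)})w_c$, so (F3) gives $\pi(w_j)\xi_i=\varepsilon(\frac12,\pi)\xi_{j-c-i}$. The involution $i\mapsto j-c-i$ of the index set has one fixed point if $j-c$ is even and non-negative, and none otherwise.

(2) For $s\in\vo_\vp$, right multiplication by $\bn(s)$ preserves $\Omega_0$ and adds $sx_3$ to $x_1+x_4$. So if $g\in\Omega_0$, then $g\bn(s)\in\Omega_r$ for exactly one class $s\bmod\vp^r$. Thus for every $g\in G_\vp$, the mean of $\phi_r(g\bn(s))$ over $s\in\vo_\vp$ is $\phi_0(g)$, whatever $r$ is. Summing over $\F_\vp/\vo_\vp$ gives \eqref{Cusp} for $h=1$. In general write $h=bh'$ with $b\in\mathbf B(\F_\vp)$ and $h'\in H$. Then $\phi_r(g\bn(s)h)=\phi_r(h'gb\cdot b^{-1}\bn(s)b)$, and rescaling $s$ reduces us to the case $h=1$.
\end{proof}

\subsection{Global Computation}

Let $f=\otimes_vf_v$. At $\vp\nmid\fN$, the trace $\Tr\pi_\vp(f_\vp)$ is $1=\varepsilon(\frac12,\pi_\vp)$ if $\pi_\vp$ is unramified, and zero otherwise. By Lemmas \ref{SpecArch} and \ref{SpecNArch}(1), a cuspidal $\pi$ therefore has $\Tr\pi(f)=\varepsilon(\frac12,\pi)$ if $\pi\in\mathcal A(\vec k,\fN^3)$, and $\Tr\pi(f)=0$ otherwise. Since $\fN\neq\vo$, Lemma \ref{SpecNArch}(2) allows us to apply Proposition \ref{STF}:
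\begin{equation}\label{BiasInt}
B(\vec k,\fN^3)=\int_{[G]}\sum_{\gamma\in G(\F)}f(g^{-1}\gamma g)\,dg.
\end{equation}

\section{Computation of the Geometric Side}

\subsection{Parametrization and First Reductions}\label{Param}

Suppose that $f(g^{-1}\gamma g)\neq0$ for some $\gamma\in\GL_2(\F)$ and $g\in G(\A)$. Put $t=\Tr\gamma$, $m=\det\gamma$ and $n=t/m$. The supports of the $f_v$ show that $m$ is totally positive, and that $\mathrm{ord}_\vp(m)$ is odd exactly when $\vp\mid\fN$. So $m\vo=\fJ^{-2}\fN$ for a unique fractional ideal $\fJ$. If $\fN$ is not a square in the narrow class group this is impossible, and \eqref{BiasInt} proves Theorem \ref{Main}(1).

At each prime $\vp$ let $z=z_\vp$ generate $\fJ\vo_\vp$. Then $z\gamma$ is conjugate to an element of $\GL_2(\vo_\vp)$ if $\vp\nmid\fN$, and of $\Omega_0$ if $\vp\mid\fN$. In both cases $zt\in\fN\vo_\vp=z^2m\vo_\vp$. Hence $n\in\fJ$.

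Conversely, take any triple $(\fJ,m,n)$ with $m$ a totally positive generator of $\fJ^{-2}\fN$ and $n\in\fJ$, and let $\gamma$ have trace $t=nm$ and determinant $m$. At $\vp\mid\fN$, the characteristic polynomial of $z\gamma$ is an Eisenstein polynomial. So $\E=\F[\gamma]=\F(\sqrt\delta)$ is a field, and the triple determines $\gamma$ up to conjugacy. Moreover $\E$ is ramified at $\vp$ and $\vo_\vp[z\gamma]$ is the maximal order. This proves the last sentence of Theorem \ref{Main}.

Multiplying $\gamma$ by $\lambda\in\F^\times$ changes the triple to $(\lambda^{-1}\fJ,\lambda^2m,\lambda^{-1}n)$. We first arrange that $\fJ\in\cJ$, which leaves $\lambda\in\vo^\times$ free. We then arrange that $m=uN_\fJ$ with $u\in U_2$, which leaves $\lambda=\pm1$. Thus the conjugacy classes of $G(\F)$ under consideration correspond bijectively to
\[
\fJ\in\cJ,\qquad u\in U_2,\qquad n\in\fJ/\{\pm1\}.
\]
Only finitely many contribute, because $\fJ$ is a lattice in $\R^d$ and $n_v^2m_v=t_v^2/m_v$ is bounded on the support of $f_v$.

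Let $T\subset G$ be the torus $\E^\times/\F^\times$. If $\gamma$ is conjugate to $\lambda\gamma$ then $\lambda=\pm1$, and $\lambda=-1$ occurs exactly when $t=0$. So $T(\F)$ has index $2^{\one_{n=0}}$ in the centralizer of $\gamma$ in $G(\F)$, and \eqref{BiasInt} unfolds to
\begin{equation}\label{Geom}
B(\vec k,\fN^3)=\sum_{\fJ,u,n}2^{-\one_{n=0}}\Vol(T(\F)\backslash T(\A))\prod_vI_v(\gamma),
\qquad I_v(\gamma):=\int_{T_v\backslash G_v}f_v(g^{-1}\gamma g)\,dg.
\end{equation}
Each term converges absolutely, since $T(\F)\backslash T(\A)$ is compact, $\gamma$ is semisimple and $f$ has compact support. On $T_\vp=T(\F_\vp)$ we give mass $1$ to the image of the unit group of the maximal order of $\E_\vp$. At a real place we take $\Vol(T_v)=1$ if $\delta_v<0$, and any Haar measure otherwise.

\subsection{Archimedean Places}

\begin{lemma}\label{OrbArch}
Let $v\mid\infty$ and $k=k_v$. If $\delta_v>0$ then $I_v(\gamma)=0$. If $\delta_v<0$ then
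\[
I_v(\gamma)=(-1)^{k-1}\chi_k\Bigl(\frac{t_v}{2\sqrt{m_v}}\Bigr)=\frac{(4m_v)^k}{\sqrt{-\delta_v}}\,\Re\frac1{\bigl(\sqrt{-\delta_v}+it_v\bigr)^{2k-1}}.
\]
\end{lemma}

\begin{proof}
If $\delta_v>0$, we may replace $\gamma$ by $\mathrm{diag}(\alpha,\alpha^{-1})$ with $\alpha\neq\pm1$. By the Iwasawa decomposition, $I_v(\gamma)$ is a multiple of $\int_\R f_v(\bn(-s)\gamma\bn(s))\,ds$. This vanishes by \eqref{ConstTerm}.

If $\delta_v<0$, write $t_v=2\sqrt{m_v}\cos\theta$ with $0<\theta<\pi$. We may replace $\gamma$ by $\cos\theta+J\sin\theta$, where $J=\smat01{-1}0$. For $\det g=\pm1$ we have $g^{-1}Jg=\pm Jg^{\top}g$. So $g^{-1}\gamma g$ has coordinates $x=\cos\theta$ and $y=\pm Y(g)\sin\theta$, where $Y(g)=\frac12\Tr(g^\top g)$.

On $\SL_2(\R)$ we have $Y=2(x^2+y^2)-1$. By \eqref{Haar}, for $Y_0\geq1$ the set $\{Y\leq Y_0\}$ has measure $(Y_0-1)/2$ in the identity component of $G_v$. It has the same measure in the other component, since $Y$ is invariant under translation by $\mathrm O(2)$. Thus $Y$ carries $dg$ to Lebesgue measure on $[1,\infty)$, and \eqref{FTC} gives
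\[
I_v(\gamma)=\int_1^\infty f_v(\cos\theta,Y\sin\theta)\,dY=(-1)^{k-1}\chi_k(\cos\theta).
\]
The second expression follows from $\sqrt{-\delta_v}+it_v=2\sqrt{m_v}\,ie^{-i\theta}$.
\end{proof}

\subsection{Non-Archimedean Places}

\begin{lemma}\label{OrbRam}
Let $\vp\mid\fN$. The orbital integral of $\phi_r$ at $\gamma$ is $q^r\one_{n\in\vp^r\fJ}$. Hence $I_\vp(\gamma)=q\one_{n\in\vp\fJ}-1$.
\end{lemma}

\begin{proof}
Replace $\gamma$ by $\gamma_0=\smat01{-z^2m}{zt}\in\Omega_0$, which is conjugate to $z\gamma$. It lies in $\Omega_r$ exactly when $n\in\vp^r\fJ$.

For any $\beta\in\Omega_0$, the ring $\vo_\vp[\beta]$ is a discrete valuation ring with uniformizer $\beta$. So the $\beta$-stable lattices in $\F_\vp^2$ are the $\beta^i\vo_\vp^2$, that is, the scalar multiples of $\vo_\vp\oplus\vo_\vp$ and $\vo_\vp\oplus\varpi\vo_\vp$. This family does not depend on $\beta$, and its stabilizer in $G_\vp$ is $H$. If $\phi_r(g^{-1}\gamma_0g)\neq0$, then $g^{-1}\gamma_0g\in\Omega_0$ by comparing determinants, so $g$ preserves the family and lies in $H$. The integrand is therefore $\phi_r(\gamma_0)\one_H(g)$. Finally $\Vol(H)=2/(q+1)$, and $\Vol(T_\vp)=2$ because $\E_\vp$ is ramified. So the integral is $\phi_r(\gamma_0)/(q+1)$.
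\end{proof}

\begin{lemma}\label{OrbUnr}
Let $\vp\nmid\fN$ and $e=\mathrm{ord}_\vp(\ff)$. Then $I_\vp(\gamma)=q^e\bigl(1+(1-\eta(\vp))\sum_{j=1}^eq^{-j}\bigr)$.
\end{lemma}

\begin{proof}
Let $\vO_0$ be the maximal order of $\E_\vp$ and put $\vO_j=\vo_\vp+\varpi^j\vO_0$, so that $\vo_\vp[z\gamma]=\vO_e$. Identify $G_\vp/K_0$ with the lattices in $\E_\vp$ up to scalars. Since $\det(z\gamma)$ is a unit, the integrand is the indicator function of the lattices stable under $z\gamma$.

Every lattice $\Lambda$ is an $\E_\vp^\times$-multiple of exactly one $\vO_j$. To see this, scale $\Lambda$ so that $\vO_0\Lambda=\vO_0$. Then $\Lambda$ contains a unit of $\vO_0$, because $\vO_0$ has at most two maximal ideals and no group is the union of two proper subgroups. Dividing by this unit gives $\vo_\vp\subset\Lambda\subset\vO_0$, so $\Lambda$ is some $\vO_j$. The ring of multipliers of $\Lambda$ determines $j$.

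The lattice $\vO_j$ is stable under $z\gamma$ exactly when $j\leq e$. Its $T_\vp$-orbit contributes the inverse volume of its stabilizer, namely $[\vO_0^\times:\vO_j^\times]$. For $j\geq1$ this index is
\[
|(\vO_0/\varpi^j\vO_0)^\times|\big/|(\vo/\vp^j)^\times|=q^j(1-\eta(\vp)q^{-1}).
\]
So $I_\vp(\gamma)=1+\sum_{j=1}^eq^j(1-\eta(\vp)q^{-1})$, which is the stated value.
\end{proof}

\subsection{Global Computation}

\begin{proof}[Proof of Theorem \ref{Main}(2)]
By Lemma \ref{OrbArch}, only the terms of \eqref{Geom} with $-\delta$ totally positive survive. For these, the quotient of the measures in (F4) gives $T(\F)\backslash T(\A)$ the volume $2V_\E/V_\F$; the factor $2$ arises because $|a|_\E=|a|_\F^2$ for $a\in\A^\times$. That quotient measure agrees with ours at the finite places, and gives $\C^\times/\R^\times$ the mass $2\pi$. Since $|D_\E|=D_\F^2\Nr(D_{\E/\F})$, in our normalization
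\[
\Vol(T(\F)\backslash T(\A))=2\,(2\pi)^{-d}D_\F^{\frac12}\Nr(D_{\E/\F})^{\frac12}L(1,\eta).
\]
By \eqref{Cond} we have $\Nr(D_{\E/\F})^{\frac12}\Nr(\ff)=\Nr(\fJ)\prod_{v\mid\infty}\sqrt{-\delta_v}$. As $\ff$ is prime to $\fN$, Lemmas \ref{OrbRam} and \ref{OrbUnr} now give
\[
\Vol(T(\F)\backslash T(\A))\prod_{\vp<\infty}I_\vp(\gamma)=2D_\F^{\frac12}\Biggl(\prod_{v\mid\infty}\frac{\sqrt{-\delta_v}}{2\pi}\Biggr)\cL(\delta;\fJ)\,A(n,\fN).
\]
Inserting this and Lemma \ref{OrbArch} in \eqref{Geom} proves the theorem.
\end{proof}

\begin{remark}
Lemmas \ref{SpecNArch} and \ref{OrbRam} hold for all $r$. Taking $f_\vp=\phi_{r_\vp}-\phi_{r_\vp-1}$ with any $r_\vp\geq1$ therefore proves the same theorem for the level $\prod_{\vp\mid\fN}\vp^{2r_\vp+1}$. The only change is that the factor of $A(n,\fN)$ at $\vp$ becomes $q^{r_\vp}\one_{n\in\vp^{r_\vp}\fJ}-q^{r_\vp-1}\one_{n\in\vp^{r_\vp-1}\fJ}$.
\end{remark}

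\section{Concrete Examples}\label{Examples}

These examples are not part of the proof. They illustrate the formula and justify Remark \ref{Corrections}.

\subsection{The Case Over $\Q$}

Take $\fN=N\Z$ and $\fJ=\Z$. Then $\pi^{-1}\sqrt{-\delta}\,\cL(\delta;\Z)$ is the Hurwitz class number $\mathrm H(-\delta)$. Besides $n=0$, only $n=1$ can occur, and only for $N=2,3$. As $\mathrm H(4)=\frac12$ and $\mathrm H(3)=\frac13$, we obtain, with $\varphi$ Euler's function,
\[
B(k,N^3)=\frac{\varphi(N)}2\,\mathrm H(4N)+\one_{N\leq3}\,\frac{(-1)^k}N\,\chi_k\Bigl(\frac{\sqrt N}2\Bigr).
\]
For $k=1,2,3,\dots$ this repeats the values $0,1,1,0$ at level $8$, and $1,2,1$ at level $27$. It agrees with \cite[Corollary 1.3]{LPW}.

At level $8$ the term $n=1$ has $-\delta=4$. The printed ramification condition would discard it and leave a bias of $\frac12$, so (d) is needed. For $N=5$ the bias is $4$, whereas the printed formula with $\fJ=j\Z$ gives $4/j^2$, so (b) is needed. The level $N=1$ must be excluded, since its bias $(-1)^k\dim S_{2k}(\SL_2(\Z))$ is unbounded in $k$ and the formula is bounded.

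\subsection{The Case Over $\Q(\sqrt{10})$}

Here $D_\F=40$. The fundamental unit $\epsilon=3+\sqrt{10}$ has norm $-1$, so we may take $U_2=\{1\}$. The class group has order $2$ and is generated by $\mathfrak q=(2,\sqrt{10})$, with $\mathfrak q^2=2\vo$. Let $\fN=7\vo$, a prime of norm $49$. Then $\cJ=\{\vo,\mathfrak q\}$, with $N_\vo=7$ and $N_{\mathfrak q}=7/2$, and Corollary \ref{Large} applies.

The two fields $\E=\F(\sqrt{-7})$ and $\F(\sqrt{-14})$ are biquadratic. In both cases the discriminants $D_1,D_2$ of the imaginary quadratic subfields have product $40\cdot49$. Hence $D_{\E/\F}=7\vo$, $\ff=\mathfrak q^2$, and $L(1,\eta)=\pi^2h(D_1)h(D_2)/\sqrt{40\cdot49}$, where $h$ is the class number. The term of $\fJ$ is thus $48\,h(D_1)h(D_2)\bigl(1+\frac34(1-\eta(\mathfrak q))\bigr)$:
\[
\begin{array}{c|c|c|c|c}
\fJ&(D_1,D_2)&(h(D_1),h(D_2))&\eta(\mathfrak q)&\text{term}\\\hline
\vo&(-7,-280)&(1,4)&1&192\\
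\mathfrak q&(-35,-56)&(2,4)&-1&960
\end{array}
\]
So $B(\vec k,7^3\vo)=1152$ for every $\vec k$. A formula with a single $\fJ$ would depend on the choice of $\fJ$, with or without correction (b), so (a) is needed. Finally, choosing $U_2=\{\epsilon^2\}$ multiplies the printed formula by $\epsilon^{\pm2(k_1-k_2)}$, so (c) is needed.

\end{document}
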